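\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{A short proof of the existence of the global attractor for a heat equation with long time memory and non-local diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu, Caraballo and Valero proved that a semilinear heat equation with long time memory and non-local diffusion has a connected global attractor in the natural phase space of present states and past histories. We give a short, self-contained proof of their theorem. The memory kernel remains convex after multiplication by the square root of the weight of the phase space, and this yields a Gronwall inequality directly in that space. No Dafermos transformation is needed, even to construct solutions. Asymptotic compactness follows in a few lines from the two lemmas which give existence and uniqueness.
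\end{abstract}

\section{Introduction}

Our purpose is to give a simpler proof of the main result of Xu, Caraballo and Valero \cite[Theorem 3.15]{XCV}, namely, the existence of a connected global attractor for the equation
\begin{equation}\label{eq}
\partial_t u-a(l(u))\Delta u-\int_{-\infty}^t k(t-s)\Delta u(s)\,ds+f(u)=g
\end{equation}
in a bounded domain, with homogeneous Dirichlet boundary conditions.

Two effects are combined in \eqref{eq}. The convolution describes a conductor whose heat flux depends on the past temperature gradient \cite{GPM}. The coefficient $a(l(u))$, where $l$ is a linear functional, makes the diffusion depend on a global quantity, as in the models of \cite{CL}.

There are two usual ways of associating a dynamical system with such an equation. The first, due to Dafermos \cite{D}, adds the unknown $\eta^t(s)=\int_0^s u(t-r)\,dr$, which solves a transport equation. It is used in \cite{GPM,CDGP} for constant $a$, in \cite{XCV0} for \eqref{eq}, and recently in \cite{LXLC} for a stochastic model. The attractors obtained in this way belong to the transformed system. The second regards \eqref{eq} as a delay equation, whose state is the pair formed by $u(t)$ and the segment $u_t=u(t+\cdot)$. This was done in \cite{CGSV} for kernels of exponential type, and in \cite{XCV} for kernels whose derivative may be singular at the origin.

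The proof in \cite{XCV}, which is the only one we know, uses both formulations. Solutions and energy estimates are obtained for the transformed system, by a Galerkin scheme in both unknowns and a mollification argument for the transport equation. Two further lemmas connect that system with \eqref{eq}. Asymptotic compactness then rests on a study of solutions with weakly convergent data \cite[Lemma 3.11]{XCV}. There the limit is identified as a solution, strong convergence in $C([r,T];L^2(\Omega))$ is proved by means of monotone energy functionals, and the nonlinear term is treated by Fatou's lemma.

Two observations make all these steps unnecessary.
\begin{enumerate}
\item If $e^{\gamma s}$ is the weight of the history space, then $e^{\gamma s/2}k(s)$ is convex, hence of positive type. In a weighted energy estimate, the memory term therefore costs only a multiple of the squared norm of the initial history (Lemmas \ref{positive} and \ref{gronwall}). We can thus work with \eqref{eq} alone.
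\item The estimate which proves uniqueness says that the distance between two orbits decays exponentially, up to an error involving only the difference $w$ of the solutions in $L^2(0,T;L^2(\Omega))$ and the scalar function $l(w)$ in $C([0,T])$ (Lemma \ref{difference}). These are exactly the quantities which converge in the proof of existence (Lemma \ref{compact}). So we obtain Cauchy subsequences directly, and no limit has to be identified.
\end{enumerate}

The tools themselves are classical. The positivity of convex kernels goes back to P\'olya \cite{P} and is standard for Volterra equations \cite[Chapter 16]{GLS}; see \cite{CS} for the use of positive definite kernels in decay estimates. Deducing compactness from a contraction with a compact error is the idea behind the criteria of \cite{H,Kh,ChL}. Lemma \ref{compact} is Hopf's argument \cite{Ho}. The phase space, the splitting of the non-local term in Lemma \ref{difference} and the time shift in Lemma \ref{AC} are as in \cite{XCV}. No result of \cite{XCV} or \cite{XCV0} is used in the proofs.

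Section \ref{s2} contains the assumptions, the notation and the three textbook facts that we quote. In Section \ref{s3} we derive the estimates, define the semigroup and prove the existence of the attractor (Theorem \ref{main}). The Galerkin construction of solutions is carried out in the Appendix.

\section{Setting of the non-local problem with memory}\label{s2}

Let $\Omega\subset\R^N$ be a bounded domain. We consider
\begin{equation}\label{P}
\begin{cases}
\partial_t u-a(l(u))\Delta u-\displaystyle\int_{-\infty}^t k(t-s)\Delta u(s)\,ds+f(u)=g
&\text{in }\Omega\times(0,\infty),\\
u=0&\text{on }\partial\Omega\times\R,\\
u(0)=y,\qquad u(t)=\phi(t)\ \text{ for }t<0&\text{in }\Omega.
\end{cases}
\end{equation}

\subsection{Assumptions}

The following hypotheses are in force throughout. We take $g\in L^2(\Omega)$ and $l\in\mathcal L(L^2(\Omega);\R)$. The function $a:\R\to\R$ is locally Lipschitz, and $a\ge m$ for some constant $m>0$. The nonlinearity $f$ is a polynomial of odd degree $2p-1$ with positive leading coefficient. Hence, with $q=2p/(2p-1)\in(1,2]$, there are $c_0,c_1>0$ such that
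\begin{equation}\label{f}
f(r)r\ge c_0r^{2p}-c_1,\qquad |f(r)|^q\le c_1(1+r^{2p}),\qquad f'(r)\ge-c_1,\qquad r\in\R.
\end{equation}
The kernel is $k(t)=\int_t^\infty\mu(s)\,ds$, where
\begin{enumerate}
\item[$(h_1)$] $\mu\in C^1(0,\infty)\cap L^1(0,\infty)$ and $\mu\ge0$;
\item[$(h_2)$] $\mu'+\delta\mu\le0$ on $(0,\infty)$ for some $\delta>0$.
\end{enumerate}
Finally, $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$, and $\gamma$ is any number with
\[
0<\gamma<\min\{m\lambda_1,\delta\}.
\]

\begin{remark}
These are the hypotheses of \cite{XCV}, except that we need neither an upper bound for $a$ nor regularity of $\partial\Omega$. They allow $\mu(s)=s^{-\alpha}e^{-\delta s}$ with $0<\alpha<1$. Integrating $(h_2)$ over $(t,\infty)$ gives $\delta k\le\mu=-k'$, so that
\begin{equation}\label{kdecay}
0\le k(t)\le k(0)e^{-\delta t},\qquad t\ge0.
\end{equation}
\end{remark}

\subsection{Notations}

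We write $H=L^2(\Omega)$, with product $(\cdot,\cdot)$ and norm $|\cdot|$, and $V=H_0^1(\Omega)$, with product $((u,v))=(\nabla u,\nabla v)$ and norm $\|\cdot\|$. The norm of $L^{2p}=L^{2p}(\Omega)$ is $|\cdot|_{2p}$, and $(\cdot,\cdot)$ also denotes the pairing of $L^q$ with $L^{2p}$. The space $Y=V\cap L^{2p}$ is separable and dense in $H$. By the Gram--Schmidt process, we may fix an orthonormal basis $\{e_j\}$ of $H$ whose span is a dense subspace of $Y$. Let $P_n$ be the orthogonal projection of $H$ onto $Y_n=\operatorname{span}\{e_1,\dots,e_n\}$, and put $Y_\infty=Y$.

Let $L^2_V$ be the Hilbert space of measurable $\phi:(-\infty,0)\to V$ with
\[
\|\phi\|_{L^2_V}^2=\int_{-\infty}^0e^{\gamma s}\|\phi(s)\|^2\,ds<\infty .
\]
The phase space is $X=H\times L^2_V$, on which it is convenient to use the equivalent norm
\[
\|(y,\phi)\|_X^2=|y|^2+\frac m2\|\phi\|^2_{L^2_V}.
\]
Subscripts in time denote segments: $w_t(s)=w(t+s)$ for $s<0$. If $w_0\in L^2_V$ and $w\in L^2(0,T;V)$, then $t\mapsto w_t$ is continuous from $[0,T]$ to $L^2_V$, by the continuity of translations, and
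\begin{equation}\label{segment}
e^{\gamma t}\|w_t\|_{L^2_V}^2=\|w_0\|_{L^2_V}^2+\int_0^te^{\gamma s}\|w(s)\|^2\,ds.
\end{equation}
By \eqref{kdecay} and the Cauchy--Schwarz inequality, $M\phi=\int_{-\infty}^0k(-s)\phi(s)\,ds$ defines a bounded linear operator $M:L^2_V\to V$. The memory term in \eqref{P} is $-\Delta Mu_t$.

A \emph{weak solution} with datum $z=(y,\phi)\in X$ is a function $u$ such that $u_0=\phi$,
\[
u\in C([0,T];H)\cap L^2(0,T;V)\cap L^{2p}(0,T;L^{2p})\qquad\text{for all }T>0,
\]
and, for all $t\ge0$ and $v\in Y$,
\begin{equation}\label{weak}
(u(t),v)+\int_0^t\Big[a(l(u))((u,v))+((Mu_s,v))+(f(u),v)\Big]ds=(y,v)+t(g,v).
\end{equation}
We also call it a \emph{solution of order $\infty$}. A \emph{solution of order $n<\infty$}, or Galerkin approximation, is a function with $u_0=\phi$ and $u\in C^1([0,T^*);Y_n)$ which satisfies \eqref{weak} for $0\le t<T^*$ and $v\in Y_n$. In this case $u(0)=P_ny$, while the history is not projected.

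We shall quote the following standard facts.
\begin{enumerate}
\item[(F1)] \cite[Theorem II.1.8]{CV} If $w\in L^2(0,T;V)\cap L^{2p}(0,T;L^{2p})$ and $\partial_tw\in L^2(0,T;V^*)+L^q(0,T;L^q)$, then $w$ agrees a.e.\ with a function in $C([0,T];H)$. For this function, $|w|^2$ is absolutely continuous and $\frac d{dt}|w|^2=2\langle\partial_tw,w\rangle$. By \eqref{f} and \eqref{weak}, this applies to weak solutions and to their differences.
\item[(F2)] \cite[Chapter 1, Lemma 1.3]{L} A bounded sequence in $L^q(\Omega\times(0,T))$ which converges a.e.\ converges weakly to the same limit.
\item[(F3)] \cite[Chapter I]{T}, \cite[Theorem 3.1]{Lad} Let $S$ be a continuous semigroup on a Banach space, with a bounded set which absorbs all bounded sets. Suppose that $S$ is asymptotically compact, that is, $\{S(t_n)z_n\}$ has a convergent subsequence whenever $\{z_n\}$ is bounded and $t_n\to\infty$. Then $S$ has a global attractor: a nonempty compact set $\mathcal A$ which satisfies $S(t)\mathcal A=\mathcal A$ for $t\ge0$ and attracts all bounded sets.
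\end{enumerate}

\section{Main results}\label{s3}

We begin with the inequality that replaces the Dafermos transformation. Set
\[
k_\gamma(s)=e^{\gamma s/2}k(s),\qquad \kappa=\int_0^\infty k_\gamma(s)\,ds,\qquad K=1+\frac{4\kappa}m .
\]
By \eqref{kdecay}, $k_\gamma$ decays exponentially, so $\kappa$ is finite.

\begin{lemma}\label{positive}
If $w_0\in L^2_V$ and $w\in L^2(0,T;V)$, then
\[
\int_0^te^{\gamma s}((Mw_s,w(s)))\,ds\ge-\kappa\|w_0\|_{L^2_V}^2,\qquad 0\le t\le T.
\]
\end{lemma}

\begin{proof}
By $(h_2)$ and $\gamma<\delta$,
\[
k_\gamma''(s)=e^{\gamma s/2}\Big(-\mu'(s)-\gamma\mu(s)+\frac{\gamma^2}4k(s)\Big)\ge0,\qquad s>0.
\]
Thus $k_\gamma$ is convex and tends to $0$ at infinity, and hence so does $k_\gamma'$. Integrating twice from infinity, we get, for $s\ne\sigma$,
\begin{equation}\label{polya}
k_\gamma(|s-\sigma|)=\int_0^\infty k_\gamma''(r)\,(r-|s-\sigma|)_+\,dr
=\int_0^\infty k_\gamma''(r)\int_\R\mathbf 1_{[x,x+r]}(s)\,\mathbf 1_{[x,x+r]}(\sigma)\,dx\,dr .
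\end{equation}
Fix $t\in[0,T]$. Let $\psi(s)=e^{\gamma s/2}w(s)$ for $s<t$ and $\psi(s)=0$ otherwise, so that $\psi\in L^2(\R;V)$. By symmetry,
\[
I(t):=\int_{-\infty}^te^{\gamma s}((Mw_s,w(s)))\,ds
=\frac12\iint_{\R^2}k_\gamma(|s-\sigma|)\,((\psi(s),\psi(\sigma)))\,d\sigma\,ds .
\]
Since $2\|\psi(s)\|\|\psi(\sigma)\|\le\|\psi(s)\|^2+\|\psi(\sigma)\|^2$, the double integral converges absolutely and $I(t)\le\kappa\int_\R\|\psi\|^2ds$. In particular, $I(0)\le\kappa\|w_0\|^2_{L^2_V}$. On the other hand, \eqref{polya} and Fubini's theorem give
\[
I(t)=\frac12\int_0^\infty k_\gamma''(r)\int_\R\Big\|\int_x^{x+r}\psi(s)\,ds\Big\|^2dx\,dr\ge0 .
\]
The integral in the statement equals $I(t)-I(0)$, and the result follows.
\end{proof}

\begin{lemma}\label{gronwall}
Let $w$ be as in Lemma \ref{positive}, with $|w|^2$ absolutely continuous on $[0,T]$. Suppose that, for some $\rho\in L^1(0,T)$,
\[
\frac d{dt}|w|^2+\frac{3m}2\|w\|^2+2((Mw_t,w))\le\rho\qquad\text{a.e. in }(0,T).
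\]
Then, for $0\le t\le T$,
\[
\|(w(t),w_t)\|_X^2\le Ke^{-\gamma t}\|(w(0),w_0)\|_X^2+\int_0^te^{-\gamma(t-s)}\rho(s)\,ds .
\]
\end{lemma}

\begin{proof}
Multiply by $e^{\gamma t}$, use $\gamma|w|^2\le m\|w\|^2$, and integrate. By Lemma \ref{positive},
\[
e^{\gamma t}|w(t)|^2+\frac m2\int_0^te^{\gamma s}\|w\|^2ds\le|w(0)|^2+2\kappa\|w_0\|^2_{L^2_V}+\int_0^te^{\gamma s}\rho\,ds .
\]
Now add $\frac m2\|w_0\|^2_{L^2_V}$ to both sides and use \eqref{segment}.
\end{proof}

We apply this lemma twice, first to a solution and then to the difference of two solutions.

\begin{lemma}\label{dissipative}
Let $K_0=2c_1|\Omega|+\frac2{m\lambda_1}|g|^2$. Every solution of order $n\le\infty$ with datum $z$ satisfies, on its interval of existence,
\begin{equation}\label{diss}
\|(u(t),u_t)\|_X^2+2c_0\int_0^te^{-\gamma(t-s)}|u|_{2p}^{2p}\,ds\le Ke^{-\gamma t}\|z\|_X^2+\frac{K_0}\gamma .
\end{equation}
\end{lemma}

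\begin{proof}
Test the equation with $u(t)$, using (F1) if $n=\infty$. By \eqref{f} and $2(g,u)\le\frac m2\|u\|^2+\frac2{m\lambda_1}|g|^2$, Lemma \ref{gronwall} applies with $w=u$ and $\rho=K_0-2c_0|u|_{2p}^{2p}$. It remains to note that $|u(0)|\le|y|$.
\end{proof}

By \eqref{diss}, \eqref{segment} and \eqref{f}, the following bounds hold for each $T>0$, uniformly for data in a bounded subset of $X$ and uniformly in the order:
\begin{equation}\label{bounds}
\begin{gathered}
u\ \text{ in }L^\infty(0,\infty;H)\cap L^2(0,T;V)\cap L^{2p}(0,T;L^{2p}),\\
a(l(u))\ \text{ in }L^\infty(0,T),\qquad Mu_t\ \text{ in }L^\infty(0,T;V),\qquad f(u)\ \text{ in }L^q(0,T;L^q).
\end{gathered}
\end{equation}

\begin{lemma}\label{difference}
For each bounded set $B\subset X$ there is $C_B>0$ with the following property. If $u,\tilde u$ are weak solutions with data $z,\tilde z\in B$, then $w=u-\tilde u$ satisfies, for all $t\ge0$,
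\begin{equation}\label{diff}
\|(w(t),w_t)\|_X^2\le Ke^{-\gamma t}\|z-\tilde z\|_X^2+C_B\int_0^t\Big(|w|^2+|l(w)|^2\|\tilde u\|^2\Big)ds .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bounds}, $l(u)$ and $l(\tilde u)$ stay in a compact interval depending only on $B$. Let $L$ be a Lipschitz constant of $a$ on that interval. Subtracting the equations and using (F1) and $f'\ge-c_1$, we find
\begin{align*}
\frac d{dt}|w|^2+2a(l(u))\|w\|^2+2((Mw_t,w))
&=-2(f(u)-f(\tilde u),w)-2\big[a(l(u))-a(l(\tilde u))\big]((\tilde u,w))\\
&\le2c_1|w|^2+\frac{2L^2}m|l(w)|^2\|\tilde u\|^2+\frac m2\|w\|^2 .
\end{align*}
Since $a\ge m$, Lemma \ref{gronwall} gives \eqref{diff} with $C_B=\max\{2c_1,2L^2/m\}$.
\end{proof}

The next lemma is the only compactness result we need. It serves both for the existence of solutions and for the attractor.

\begin{lemma}\label{compact}
For $n\in\mathbb N$, let $u^n$ be a solution on $[0,\infty)$, of order $n$ or $\infty$, and suppose that the data are bounded in $X$. Then there is a subsequence along which, for all $T>0$,
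\begin{enumerate}
\item[(i)] $(u^n(\cdot),v)$ converges in $C([0,T])$ for every $v\in H$, and in particular so does $l(u^n)$;
\item[(ii)] $u^n$ converges in $L^2(0,T;H)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $j$. By \eqref{weak} and \eqref{bounds}, the functions $(u^n(\cdot),e_j)$, $n\ge j$, are uniformly bounded and their derivatives are bounded in $L^q(0,T)$. As $q>1$, they are equicontinuous. The Arzel\`a--Ascoli theorem and a diagonal extraction give (i) for all $v=e_j$ and all $T$. The bound in $L^\infty(0,\infty;H)$ extends (i) to every $v\in H$.

The unit ball of $V$ is precompact in $H$, so $|v-P_Jv|^2\le\varepsilon_J\|v\|^2$ for $v\in V$, with $\varepsilon_J\to0$ as $J\to\infty$. Hence
\[
\int_0^T|u^n-u^i|^2ds\le\sum_{j=1}^J\int_0^T(u^n-u^i,e_j)^2ds+\varepsilon_J\int_0^T\|u^n-u^i\|^2ds .
\]
The sum tends to $0$ as $n,i\to\infty$ by (i), and the last integral is bounded by \eqref{bounds}. Since $J$ is arbitrary, (ii) follows.
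\end{proof}

\begin{theorem}\label{wellposed}
For each $z\in X$, problem \eqref{P} has a unique weak solution $u$. The formula $S(t)z=(u(t),u_t)$ defines a semigroup on $X$, and $(t,z)\mapsto S(t)z$ is continuous.
\end{theorem}

\begin{proof}
Existence is deduced from Lemmas \ref{dissipative} and \ref{compact} in the Appendix. The integrand in \eqref{diff} is at most $C(1+\|\tilde u\|^2)|w|^2$, so Gronwall's lemma and \eqref{bounds} give
\[
\|(w(t),w_t)\|_X\le C_{B,T}\|z-\tilde z\|_X,\qquad 0\le t\le T.
\]
This proves uniqueness and, since $t\mapsto(u(t),u_t)$ is continuous, joint continuity. For $\tau\ge0$, the function $u(\tau+\cdot)$ is a weak solution with datum $S(\tau)z$, which gives the semigroup property.
\end{proof}

\begin{remark}
This is the semigroup of \cite{XCV}. There, $u$ solves the equation with memory term $-\Delta\int_0^\infty\mu(s)\eta^t(s)\,ds$, where $\eta^t(s)=\int_0^su(t-r)\,dr$. By Fubini's theorem, $\int_0^\infty\mu(s)\eta^t(s)\,ds=\int_0^\infty k(r)u(t-r)\,dr=Mu_t$. So $u$ is the weak solution of Theorem \ref{wellposed}.
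\end{remark}

Estimate \eqref{diss} now has the following consequence.

\begin{corollary}\label{absorbing}
The ball $B_0=\{z\in X:\|z\|_X^2\le1+K_0/\gamma\}$ absorbs every bounded subset of $X$.
\end{corollary}

\begin{lemma}\label{AC}
The semigroup $S$ is asymptotically compact.
\end{lemma}

\begin{proof}
Let $\{z_n\}$ be bounded and $t_n\to\infty$. Fix $T\in\mathbb N$. For large $n$ we have $S(t_n-T)z_n\in B_0$; let $u^n$ be the weak solution with this datum. By \eqref{diff} at time $T$,
\begin{align*}
\|S(t_n)z_n-S(t_i)z_i\|_X^2\le{}&Ke^{-\gamma T}(\operatorname{diam}B_0)^2+C_{B_0}\int_0^T|u^n-u^i|^2ds\\
&+C_{B_0}\max_{[0,T]}|l(u^n)-l(u^i)|^2\int_0^T\|u^i\|^2ds .
\end{align*}
By Lemma \ref{compact} and \eqref{bounds}, the last two terms tend to $0$ as $n,i\to\infty$ along a subsequence. Extract such subsequences successively for $T=1,2,\dots$. The diagonal subsequence satisfies
\[
\limsup_{n,i\to\infty}\|S(t_n)z_n-S(t_i)z_i\|_X^2\le Ke^{-\gamma T}(\operatorname{diam}B_0)^2\qquad\text{for every }T\in\mathbb N .
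\]
It is therefore a Cauchy sequence in $X$.
\end{proof}

We can now conclude.

\begin{theorem}\label{main}
Under the assumptions of Section \ref{s2}, the semigroup $S$ generated by \eqref{P} has a connected global attractor $\mathcal A$ in $X=H\times L^2_V$.
\end{theorem}

\begin{proof}
The attractor exists by (F3), Theorem \ref{wellposed}, Corollary \ref{absorbing} and Lemma \ref{AC}. Suppose that it is not connected. Being compact, it is then covered by two disjoint open sets $U_1,U_2\subset X$, each of which meets it. Let $B$ be a ball containing $\mathcal A$. For large $t$, the connected set $S(t)B$ lies in $U_1\cup U_2$. But it contains $S(t)\mathcal A=\mathcal A$, so it meets both $U_1$ and $U_2$, which is impossible.
\end{proof}

Taking $a$ constant, we recover the result for local diffusion \cite[Corollary 3.16]{XCV}.

\begin{corollary}
If $a\equiv k_0>0$, then the local problem \eqref{P} has a connected global attractor in $X$.
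\end{corollary}

\section*{Appendix}

\noindent\textbf{Proof of existence in Theorem \ref{wellposed}.} Fix $z=(y,\phi)\in X$.

\medskip
\noindent\textbf{Step 1.} (Galerkin approximations) For $u(t)=\sum_{j=1}^nb_j(t)e_j$, $t\ge0$, equation \eqref{weak} with $v\in Y_n$ is the system $b_j(0)=(y,e_j)$,
\begin{align*}
b_j'(t)={}&(g,e_j)-a(l(u))((u,e_j))-(f(u),e_j)\\
&-\int_0^tk(t-s)((u(s),e_j))\,ds-\int_{-\infty}^0k(t-s)((\phi(s),e_j))\,ds,\qquad 1\le j\le n.
\end{align*}
The first line is a locally Lipschitz function of $b=(b_1,\dots,b_n)$. The second consists of a linear Volterra term with bounded continuous kernel and a given continuous function of $t$. Picard iteration yields a local $C^1$ solution, which can be continued as long as $b$ stays bounded. By \eqref{diss}, we obtain a solution $u^n$ of order $n$ on $[0,\infty)$.

\medskip
\noindent\textbf{Step 2.} (Limit of the approximations) By Lemma \ref{compact} and \eqref{bounds}, there are a subsequence and a weakly continuous $u:[0,\infty)\to H$ such that, for all $T>0$:
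\begin{itemize}
\item $(u^n,v)\to(u,v)$ uniformly on $[0,T]$ for each $v\in H$;
\item $u^n\to u$ in $L^2(0,T;H)$ and a.e.\ in $\Omega\times(0,T)$;
\item $u^n\to u$ weakly in $L^2(0,T;V)$ and in $L^{2p}(0,T;L^{2p})$.
\end{itemize}
Put $u=\phi$ for $t<0$. Then $a(l(u^n))\to a(l(u))$ uniformly on $[0,T]$, and $f(u^n)\to f(u)$ weakly in $L^q(0,T;L^q)$ by (F2). Since $u^n-u$ vanishes for negative times, the quantity $\int_0^t((M(u^n-u)_s,v))\,ds$ is a fixed bounded linear functional of $u^n-u\in L^2(0,t;V)$, and so it tends to $0$. We may thus pass to the limit in \eqref{weak} for each $v=e_j$. By density, $u$ satisfies \eqref{weak} for all $v\in Y$.

\medskip
\noindent\textbf{Step 3.} (Continuity in time) Equation \eqref{weak} shows that $\partial_tu\in L^2(0,T;V^*)+L^q(0,T;L^q)$. By (F1), $u$ agrees a.e.\ with a function in $C([0,T];H)$. As $u$ is weakly continuous, the two agree everywhere. Hence $u$ is a weak solution. \qed

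\end{document}
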